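\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,fullpage}
\newcommand{\II}{I\! I}
\newcommand{\legendre}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\e}{\mathfrak{e}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\mult}{mult}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title[Reflective forms and Fourier--Jacobi coefficients]{Reflective automorphic forms of squarefree level and their first two Fourier--Jacobi coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Dittmann proved that only finitely many even lattices of signature $(n,2)$, $n\geq 4$, and squarefree level $N$ that split $\II_{1,1}\oplus\II_{1,1}(N)$ carry a nonconstant reflective automorphic form, and he classified the strongly reflective forms of singular weight on them. We derive both results from the quotient of the first two Fourier--Jacobi coefficients, without the converse theorem for automorphic products and without obstruction theory.
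\end{abstract}
\maketitle

\section{Introduction}
An even lattice $L$ of signature $(n,2)$ determines a cone
\[
\{Z\in L\otimes\C : (Z,Z)=0,\ (Z,\overline Z)<0\}
\]
with two components. We fix one of them, write $O(L)^+$ for its stabilizer in $O(L)$, and write $\Gamma(L)$ for the subgroup of $O(L)^+$ acting trivially on $L'/L$. An automorphic form of weight $k$ is a function on this component that is homogeneous of degree $-k$ and transforms with a unitary character under a subgroup of finite index in $O(L)^+$. Borcherds' theta lift \cite{Bor98} produces such forms from modular forms for the Weil representation. Bruinier's converse theorem \cite{Bru} says that on many lattices it produces all forms whose divisor is a combination of special divisors.

A holomorphic automorphic form is reflective if it vanishes only on hyperplanes orthogonal to roots of $L$, and strongly reflective if it does so to first order. The weight $n/2-1$ is called singular. Scheithauer \cite{Sch06,Sch17} classified strongly reflective theta lifts of singular weight in the symmetric case and in prime level. Dittmann \cite{Dit} then proved the two theorems below, and Driscoll-Spittler, Scheithauer and Wilhelm \cite{DSW} carried the method over to other levels. Further finiteness theorems are known for bounded slope or multiplicities \cite{Ma,LW} and for lattices splitting $\II_{1,1}\oplus\II_{1,1}$ \cite{Wang}. On the latter, Sun, Wang and Williams \cite{SWW} have classified all holomorphic theta lifts of singular weight.

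The purpose of this paper is to give simpler proofs of Dittmann's theorems.

\begin{theorem}[\cite{Dit}, Theorem 1.1]\label{thm1}
Let $L$ be an even lattice of signature $(n,2)$, $n\geq4$, and squarefree level $N$ that splits $\II_{1,1}\oplus\II_{1,1}(N)$. If $L$ carries a nonconstant reflective automorphic form, then
\[
(n-2)\prod_{p\mid N}\frac{p+1}{2}\leq 24.
\]
In particular the number of such lattices is finite.
\end{theorem}

As in \cite{Dit,DSW}, the inequality is the valence formula for a modular form $f$ of weight $1-n/2$ with at most simple poles at the cusps. In those papers $f$ is built from the input of the theta lift, so the converse theorem is needed to reach a general reflective form $\Psi$. We read $f$ off from $\Psi$ itself: it is a theta coefficient of the quotient of the first two Fourier--Jacobi coefficients. About a page of function theory replaces the theta lift and its converse.

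Examples of singular weight come from Conway's group \cite{Sch06}. Write $\eta_{1^{r_1}2^{r_2}\cdots}$ for $\prod_\delta\eta(\delta\tau)^{r_\delta}$. Each function $f$ in Table \ref{tab1} induces a modular form $F_{\Gamma_0(N),f,0}$ for the Weil representation of the lattice beside it (see Section 3). This form is symmetric, that is, invariant under the automorphisms of the discriminant form.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\caption{}\label{tab1}
\begin{tabular}{ll@{\hspace{1.4cm}}ll}
lattice & $f$ & lattice & $f$\\ \hline
$\II_{26,2}$ & $\eta_{1^{-24}}$ & $\II_{4,2}(2_{\II}^{-4}3^{-3})$ & $-3\eta_{1^32^{-6}3^{-1}6^2}$\\
$\II_{18,2}(2_{\II}^{+10})$ & $\eta_{1^{-8}2^{-8}}$ & $\II_{4,2}(2_{\II}^{+2}3^{+3})$ & $-2\eta_{1^22^{-1}3^{-6}6^3}$\\
$\II_{10,2}(2_{\II}^{+10})$ & $\eta_{1^82^{-16}}$ & $\II_{4,2}(2_{\II}^{+2}3^{+3})$ & $6\eta_{1^{-6}2^33^26^{-1}}$\\
$\II_{10,2}(2_{\II}^{+2})$ & $16\eta_{1^{-16}2^8}$ & $\II_{8,2}(7^{-5})$ & $\eta_{1^{-3}7^{-3}}$\\
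$\II_{14,2}(3^{-8})$ & $\eta_{1^{-6}3^{-6}}$ & $\II_{6,2}(2_{\II}^{-6}5^{-3})$ & $\eta_{1^{-2}2^{-1}5^210^{-3}}$\\
$\II_{8,2}(3^{-7})$ & $\eta_{1^33^{-9}}$ & $\II_{6,2}(2_{\II}^{-6}5^{-5})$ & $\eta_{1^22^{-3}5^{-2}10^{-1}}$\\
$\II_{8,2}(3^{-3})$ & $9\eta_{1^{-9}3^3}$ & $\II_{6,2}(2_{\II}^{+2}5^{+5})$ & $\eta_{1^{-3}2^25^{-1}10^{-2}}$\\
$\II_{10,2}(5^{+6})$ & $\eta_{1^{-4}5^{-4}}$ & $\II_{6,2}(2_{\II}^{+2}5^{+3})$ & $\eta_{1^{-1}2^{-2}5^{-3}10^2}$\\
$\II_{6,2}(5^{+5})$ & $\eta_{1^15^{-5}}$ & $\II_{6,2}(11^{-4})$ & $\eta_{1^{-2}11^{-2}}$\\
$\II_{6,2}(5^{+3})$ & $5\eta_{1^{-5}5^1}$ & $\II_{6,2}(2_{\II}^{+4}7^{-4})$ & $\eta_{1^{-1}2^{-1}7^{-1}14^{-1}}$\\
$\II_{10,2}(2_{\II}^{+6}3^{-6})$ & $\eta_{1^{-2}2^{-2}3^{-2}6^{-2}}$ & $\II_{4,2}(2_{\II}^{+4}7^{-3})$ & $\eta_{1^12^{-2}7^114^{-2}}$\\
$\II_{8,2}(2_{\II}^{-8}3^{+3})$ & $\eta_{1^{-4}2^{-1}3^46^{-5}}$ & $\II_{4,2}(2_{\II}^{+2}7^{-3})$ & $2\eta_{1^{-2}2^17^{-2}14^1}$\\
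$\II_{8,2}(2_{\II}^{-8}3^{+7})$ & $\eta_{1^42^{-5}3^{-4}6^{-1}}$ & $\II_{6,2}(3^{+4}5^{-4})$ & $\eta_{1^{-1}3^{-1}5^{-1}15^{-1}}$\\
$\II_{8,2}(2_{\II}^{+2}3^{-7})$ & $\eta_{1^{-5}2^43^{-1}6^{-4}}$ & $\II_{4,2}(3^{+3}5^{-3})$ & $\eta_{1^{-2}3^15^115^{-2}}$\\
$\II_{8,2}(2_{\II}^{+2}3^{-3})$ & $\eta_{1^{-1}2^{-4}3^{-5}6^4}$ & $\II_{4,2}(3^{-3}5^{+3})$ & $-\eta_{1^13^{-2}5^{-2}15^1}$\\
$\II_{6,2}(2_{\II}^{+6}3^{-4})$ & $\eta_{1^22^{-4}3^26^{-4}}$ & $\II_{4,2}(23^{-3})$ & $\eta_{1^{-1}23^{-1}}$\\
$\II_{6,2}(2_{\II}^{+2}3^{-4})$ & $4\eta_{1^{-4}2^23^{-4}6^2}$ & $\II_{4,2}(2_{\II}^{+4}3^{-3}5^{+3})$ & $\eta_{1^{-1}3^15^16^{-1}10^{-1}15^{-1}}$\\
$\II_{6,2}(2_{\II}^{-4}3^{-6})$ & $\eta_{1^12^13^{-3}6^{-3}}$ & $\II_{4,2}(2_{\II}^{+4}3^{+3}5^{-3})$ & $\eta_{1^12^{-1}3^{-1}5^{-1}15^130^{-1}}$\\
$\II_{6,2}(2_{\II}^{-4}3^{-2})$ & $3\eta_{1^{-3}2^{-3}3^16^1}$ & $\II_{4,2}(2_{\II}^{+2}3^{+3}5^{-3})$ & $\eta_{2^{-1}3^{-1}5^{-1}6^110^130^{-1}}$\\
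$\II_{4,2}(2_{\II}^{-4}3^{-3})$ & $\eta_{1^{-1}2^23^36^{-6}}$ & $\II_{4,2}(2_{\II}^{+2}3^{-3}5^{+3})$ & $\eta_{1^{-1}2^16^{-1}10^{-1}15^{-1}30^1}$
\end{tabular}
\end{table}

\begin{theorem}[\cite{Dit}, Theorem 1.2]\label{thm2}
Let $L$ be as in Theorem \ref{thm1} and let $\Psi$ be a strongly reflective automorphic form of singular weight for $\Gamma(L)$. Then Table \ref{tab1} contains an overlattice of $L$ and a function $f$ beside it such that $\Psi$ is, up to a constant factor, the theta lift of the symmetric form $F_{\Gamma_0(N),f,0}$.
\end{theorem}

The proof in \cite{Dit} computes obstructions from cusp forms and Eisenstein series for every lattice left by Theorem \ref{thm1}. It then analyses the surviving non-symmetric cases one at a time, quoting \cite{Sch17} for prime level. We show instead that $1/f$ is proportional to the restriction of $\Psi$ to a boundary curve. Hence $f$ has no zeros and is an eta quotient, and a short divisibility argument gives the list. Symmetry comes from the reflections in the zeros of $\Psi$. We remark that in the arXiv version of \cite{Dit} the two lattices with $n=4$, $N=6$ are interchanged and $\eta_{1^{-4}5^{-4}}$ has a factor $5$. These appear to be misprints.

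Several ideas are borrowed. The closest work is that of Wang and Williams \cite{WW1}, who use a nonvanishing boundary value and the next Fourier--Jacobi coefficient to classify theta lifts of singular weight on maximal lattices, and symmetric ones in prime level. Proposition \ref{prop:odd} is also theirs \cite{WW2}. For theta lifts, the role of the quotient of the first two coefficients goes back to Gritsenko and Nikulin \cite{GN}. Proposition \ref{prop:product} is a variant of the local products of Bruinier and Freitag \cite{BF}, and Lemma \ref{lem:orbits} is a variant of Eichler's criterion.

Sections 2 and 3 contain the facts on lattices and on the Weil representation that we need. Theorem \ref{thm1} is proved in Section 4. Section 5 lists the possible eta quotients, and Section 6 contains the proof of Theorem \ref{thm2}.

\section{Lattices and discriminant forms}
Throughout, $N$ is squarefree and $e(x)=\exp(2\pi ix)$. Let $L$ be an even lattice of level dividing $N$ and let $D=L'/L$. The rank of $L$ is even, and for every prime $p$
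\begin{equation}\label{eq:p}
\lambda\in pL'\quad\Longrightarrow\quad\lambda^2/2\in p\Z_p.
\end{equation}
For $t\mid N$ let $D_t$ be the subgroup killed by $t$. Then $D$ is the orthogonal sum of the $D_p$, and $\gamma\mapsto p\gamma^2/2$ makes $D_p$ a nondegenerate quadratic space over $\F_p$. It is determined by its dimension $n_p$ and a sign $\epsilon_p$, and is written $p^{\epsilon_pn_p}$. The number $e(\sign(D_p)/8)$ equals $\epsilon_p\,e(n_p(1-p)/8)$ for odd $p$ and $\epsilon_2$ for $p=2$, and the $\sign(D_p)$ add up to the signature of $L$ modulo $8$ (see \cite{CS}, Chapter 15).

If the reflection in a primitive vector $\lambda\in L$ with $\lambda^2/2=t>0$ preserves $L$, then $\lambda/t\in L'$. We therefore normalize roots as follows. A \emph{root of order $t$} is a vector $\alpha\in L'$ with $\alpha^2/2=1/t$ and $t\alpha\in L$. Its class in $D$ has order $t$, so $t\mid N$. Its reflection is $\sigma_\alpha(\beta)=\beta-t(\beta,\alpha)\alpha$.

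\begin{lemma}\label{lem:split}
Let $w\in L'$ be primitive and isotropic, of order $m$ in $D$. Then $L$ splits a copy of $\II_{1,1}(m)$ that contains $mw$.
\end{lemma}
\begin{proof}
Since $(w,L)=\Z$, there is $w'\in L'$ with $mw'\in L$ and $(w,w')=1/m$. Then $w'^2/2\in\frac1m\Z$, and subtracting a multiple of $w$ makes $w'$ isotropic. The dual of the lattice spanned by $mw$ and $mw'$ lies in $L'$, so this lattice is an orthogonal summand.
\end{proof}

From now on $L=K\oplus\II_{1,1}\oplus\II_{1,1}(m)$ has level $N$, with $K$ positive definite of rank $2k=n-2\geq2$. We put $E=K'/K$. We use coordinates
\[
\alpha=(x,u,\kappa,v,y),\qquad \alpha^2/2=\kappa^2/2-uv+xy,
\]
in which $L=\Z\times\Z\times K\times\Z\times m\Z$ and $L'=\frac1m\Z\times\Z\times K'\times\Z\times\Z$. Let $w=(1/m,0,0,0,0)$ and let $P$ be the isotropic plane $\{(x,u,0,0,0)\}$. A matrix $M=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\SL_2(\Z)$ defines an isometry $\alpha\mapsto\alpha|M$ by
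\[
(u,x)\mapsto(u,x)M,\qquad (y,v)\mapsto(y,v)M.
\]
It lies in $O(L)^+$ if $M\in\Gamma_0(m)$ and in $\Gamma(L)$ if $M\in\Gamma_1(m)$. The group $\Gamma(L)$ also contains the swap $u\leftrightarrow v$ and the transvections
\[
T_{\zeta,\nu}(\alpha)=\alpha+(\alpha,\zeta)\nu-\bigl((\alpha,\nu)+(\alpha,\zeta)\nu^2/2\bigr)\zeta\qquad(\zeta,\nu\in L,\ \zeta^2=(\zeta,\nu)=0).
\]
Roots in the same $\Gamma(L)$-orbit are called \emph{equivalent}. The denominator of $(\alpha,w)=y/m$ divides the order of a root $\alpha$, and we call $\alpha$ \emph{generic} if the two are equal. The \emph{cusp} of $\alpha$ is $-v/y$. The \emph{width} of a cusp $a/c$ in lowest terms, or of a matrix with first column $(a,c)$, is $N/\gcd(c,N)$.

\begin{lemma}\label{lem:orbits}
Every root is equivalent to one with $\gcd(y,v)=1$. Two such roots are equivalent if they have the same class in $D$ and the same $v$ modulo $\gcd(y,m)$. In particular there are finitely many orbits of roots.
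\end{lemma}
\begin{proof}
For $\zeta=(0,0,0,-1,0)$ and $\nu\in K$, the map $T_{\zeta,\nu}$ fixes $y$ and adds $A(\nu)=(\kappa,\nu)+u\nu^2/2$ to $v$. Using these maps and $\Gamma_1(m)$ we first make $y\neq0$. Let $t$ be the order of the root and let $p$ be a prime dividing $y$ and $v$.

We claim that $\kappa\notin pK'$. Otherwise $1/t\equiv xy\bmod p\Z_p$ by \eqref{eq:p}. As $xy\in\Z_p$, this gives $p\nmid t$, hence $x\in\Z_p$ and $1/t\in p\Z_p$, which is absurd. Now suppose that $A$ vanishes identically modulo $p$. Then so does its polarization $u(\nu,\nu')$, so $p\mid u$ or $K\subset pK'$. In both cases $p$ divides every $u\nu^2/2$ and hence every $(\kappa,\nu)$, against the claim. By the Chinese remainder theorem some $v+A(\nu)$ is therefore prime to $y$.

The $\Gamma_1(m)$-orbit of a coprime pair $(y,v)$ is determined by $y\bmod m$ and $v\bmod\gcd(y,m)$. So for the second statement we may assume that the roots $\alpha,\alpha'$ have the same $(y,v)$. Choose $\zeta\in P\cap L$ with $(\alpha,\zeta)=1$. Then $T_{\zeta,\alpha'-\alpha}(\alpha)=\alpha'$.
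\end{proof}

\begin{lemma}\label{lem:generic}
Let $m=N$ and let $H\subset D$ be an isotropic subgroup with $H\perp w$ and $H\cap\langle w\rangle=0$. For every root $\beta$ there is a generic root $\alpha\perp H$ of the same order such that $\sigma_\alpha(\beta)$ is generic.
\end{lemma}
\begin{proof}
Let $t$ be the order of $\beta$. Every class in $D_t$ of norm $1/t$ contains a root (take $v=1$ and solve for $u$). So we may choose the components $\alpha_p\in D_p$, $p\mid t$, separately. We need $\alpha_p\perp H$, $\alpha_p\not\perp w$ and $\alpha_p^2/2=\beta_p^2/2$, and the reflection in $\alpha_p$ must send $\beta_p$ to a vector not orthogonal to $w$. The norm of $\alpha_p$ can always be adjusted by adding a multiple of $w_p$.

If $\beta_p\perp w$, then $\beta_p$ is not in the isotropic space $H_p+\langle w_p\rangle$, so we can take $\alpha_p\not\perp\beta_p$. If $\beta_p\not\perp w$ and $\beta_p\perp H$, take $\alpha_p=\beta_p$. In the remaining case first adjust the norm, and then add an element of $H_p$ to get $\alpha_p\perp\beta_p$.
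\end{proof}

The next two lemmas are needed only for Theorem \ref{thm2}.

\begin{lemma}\label{lem:cusps}
Let $m=N$ and let $\alpha_0$ be a root of order $t$. Then every cusp of width $t$ is the cusp of a root equivalent to $\alpha_0$.
\end{lemma}
\begin{proof}
By the swap, Lemma \ref{lem:orbits} also holds with $u$ in place of $v$. So let $\alpha_0=(x_0,u_0,\kappa_0,v_0,y_0)$ with $\gcd(y_0,u_0)=1$. Put $t'=N/t$. Then $\gcd(y_0,N)=t'r$ with $r\mid t$. Take distinct odd primes $p_1,p_2\nmid N$ with $y=t'rp_1p_2\equiv y_0\bmod N$. This only prescribes $p_1p_2$ modulo $t/r$, so by Dirichlet's theorem $p_1\bmod t'$ and $p_2\bmod t$ can be arbitrary units. Take $u\equiv u_0\bmod t'r$ prime to $y$.

For $\kappa\in\kappa_0+K$ the number $R=\kappa^2/2+x_0y-1/t$ is an integer. Solving $uv-jy=R$ gives a root $(x_0+j,u,\kappa,v,y)$ equivalent to $\alpha_0$. We choose $\kappa$ one prime $p\mid y$ at a time.
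\begin{itemize}
\item If $p\mid t'p_2$, take $\kappa\in pK\otimes\Z_p$. Then $R\equiv-1/t\bmod p$.
\item If $p=p_1$, then $K/pK$ is nondegenerate of dimension at least $2$ and so represents $1/t$. We arrange $p\mid R$.
\item If $p\mid r$, then $\kappa_0^2/2\notin\Z_p$, so $(\kappa_0,\mu)\notin\Z_p$ for some $\mu\in K'$. Adding $iN\mu$ to $\kappa_0$ changes $R$ modulo $p$ by $i$ times the unit $N(\kappa_0,\mu)$. Again we arrange $p\mid R$.
\end{itemize}
Now $\gcd(y,v)=rp_1$, and the cusp is $a/c$ with $c=t'p_2$ and $a\equiv(tu_0rp_1)^{-1}\bmod t'$. This covers all $\Gamma_1(N)$-classes of cusps of width $t$.
\end{proof}

\begin{lemma}\label{lem:coset}
Let $(V,Q)$ be a nondegenerate quadratic space over $\F_p$ and let $A\subset V$ be nonempty. Assume that
\begin{enumerate}
\item $Q(\kappa-\kappa')\neq1$ for all $\kappa,\kappa'\in A$,
\item $2\kappa-\kappa'\in A$ for all $\kappa,\kappa'\in A$ with $Q(\kappa-\kappa')=0$,
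\item the Fourier transform of the characteristic function $1_A$ is supported on isotropic vectors.
\end{enumerate}
Then $A$ is a coset of $H_0^\perp$ for an isotropic subspace $H_0$.
\end{lemma}
\begin{proof}
By (2), $A$ contains the line through any two of its points whose difference is isotropic. For $\kappa\in A$ the function $Q(\,\cdot-\kappa)$ is affine on this line and omits the value $1$, so it is constant. Hence the isotropic differences are orthogonal to $A-A$. They span an isotropic subspace $H_0$, and $A$ lies in a coset of $H_0^\perp$.

Let $\varphi=1_{Q=0}-1_{Q=1}$ and $\nu=\sum_V\varphi$. If $J$ is an isotropic subspace, then $\varphi$ is constant on the cosets of $J$ in $J^\perp$ and has sum $0$ on the other cosets. So $|J|$ divides $\nu$, and the Fourier transform of $\varphi$ equals $\nu$ at every isotropic vector. By (3) the convolution of $\varphi$ with $1_A$ is $\nu1_A$. By (1) this says that for each $\kappa\in A$ exactly $\nu$ points $\kappa'\in A$ satisfy $Q(\kappa-\kappa')=0$. Thus $1\leq\nu\leq|H_0|$. It follows that $\nu=|H_0|$, that $H_0$ is maximal isotropic, and that $A+H_0=A$. So the Fourier transform of $1_A$ is supported on the isotropic vectors of $H_0^\perp$, that is, on $H_0$. Hence $A+H_0^\perp=A$.
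\end{proof}

\section{The Weil representation}
Let $D$ be a discriminant form of level dividing $N$. The Weil representation $\rho_D$ of $\SL_2(\Z)$ on $\C[D]$ is given by
\[
\rho_D\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}\e_\gamma=e(-\gamma^2/2)\e_\gamma,\qquad
\rho_D\begin{psmallmatrix}0&-1\\1&0\end{psmallmatrix}\e_\gamma=\frac{e(\sign(D)/8)}{\sqrt{|D|}}\sum_{\beta\in D}e((\beta,\gamma))\e_\beta.
\]
It factors through $\SL_2(\Z/N\Z)$. We call a matrix $M$ of width $t$ \emph{reduced} if $a\equiv d\equiv0\bmod t$ and $b\equiv c\equiv0\bmod N/t$. Row and column operations modulo each prime show that for $m\mid N$ the double coset $\Gamma_1(m)M\begin{psmallmatrix}1&\Z\\0&1\end{psmallmatrix}$ of any $M$ contains a reduced matrix of width $m/\gcd(c,m)$. For reduced $M$ of width $t$ and $F=\sum F_\gamma\e_\gamma$, Theorem 4.7 of \cite{Sch09} reads
\begin{equation}\label{eq:weil}
(\rho_D(M)F)_\gamma=\frac{\xi(M)}{\sqrt{|D_t|}}\sum_{\beta\in D_t}e(-b(\beta,\gamma))F_{a\gamma+\beta},
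\end{equation}
where $\xi(M)=e(\sign(D_t)/8)\legendre{c}{|D_t|}\legendre{d}{|D_{N/t}|}$. Note that $\xi(M)$ is the same for $L'/L$ and for $E$.

Let $f$ be a weakly holomorphic modular form for $\Gamma_0(N)$ with character $\legendre{\cdot}{|D|}$. Then
\[
F_{\Gamma_0(N),f,0}=\sum_{M\in\Gamma_0(N)\backslash\SL_2(\Z)}f|M\,\rho_D(M^{-1})\e_0
\]
is a symmetric weakly holomorphic modular form for $\rho_D$. Choose a reduced matrix $M_t$ of each width $t$. The $M_t\begin{psmallmatrix}1&j\\0&1\end{psmallmatrix}$ with $0\leq j<t$ represent the cosets, and $\rho_D$ is unitary. So by \eqref{eq:weil} the $\gamma$-component of $F_{\Gamma_0(N),f,0}$ is
\begin{equation}\label{eq:lift}
\sum_{t\,:\,\gamma\in D_t}\frac1t\sum_{j\bmod t}e(j\gamma^2/2)\,g_t(\tau+j),\qquad g_t=\frac{t}{\xi(M_t)\sqrt{|D_t|}}\,f|M_t.
\end{equation}

The \emph{order} of a modular form $g$ at the cusp $M\infty$ is the least exponent of $q=e(\tau)$ in $g|M$. We use the valence formula in the following form. Let $g\neq0$ be weakly holomorphic of weight $l$ for $\Gamma_1(N)$, with a character of finite order. Then the mean of its orders over $M\in\SL_2(\Z/N\Z)$ is at most $l/12$, with equality if $g$ has no zeros in $\H$. The matrices of width $t$ make up the proportion $t/I(N)$, where $I(N)=\prod_{p\mid N}(p+1)$.

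\section{Reflective automorphic forms}
We use three standard facts. Characters of the groups considered here have finite order, by property (T) \cite{BHV}. A nonconstant holomorphic automorphic form has positive weight, so a form is determined by its divisor up to a constant. The Fourier expansions of a holomorphic form are supported on the closed positive cone (Koecher's principle), and on isotropic vectors if the weight is singular. For the last two see Section 3 of \cite{Bor95}.

Let $L$ be as in Section 2 and let $\Psi$ be a reflective form for $\Gamma(L)$. Write $\mult(\alpha)$ for its order along $\alpha^\perp$. If this is positive we call $\alpha$ a \emph{root of $\Psi$}. Let $S$ be the set of orders of the roots of $\Psi$. We regard $\Psi$ as a function of $(\tau,z,\omega)\in\H\times(K\otimes\C)\times\H$ through $Z=(\tau\omega-z^2/2,-\omega,z,-\tau,1)$, so that
\[
(\alpha,Z)=x+u\tau+(\kappa,z)+v\omega+y(\tau\omega-z^2/2).
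\]
With $Y=\operatorname{Im}Z$, the domain is $|Y|^2:=-Y^2=2\operatorname{Im}\tau\operatorname{Im}\omega-(\operatorname{Im}z)^2>0$. Put $s=e(\omega)$ and write the Fourier--Jacobi expansion as
\[
\Psi=\psi(\tau,z)\,s^\varrho\,\bigl(1-\phi(\tau,z)s+O(s^2)\bigr),\qquad\psi\neq0.
\]

\begin{proposition}\label{prop:holomorphic}
The function $\phi$ is holomorphic on $\H\times(K\otimes\C)$. The zeros of $\psi$ are the hyperplanes $x+u\tau+(\kappa,z)=0$, where $(x,u,\kappa,0,0)$ is a root of $\Psi$.
\end{proposition}
\begin{proof}
The real vectors orthogonal to $Z$ form a positive definite space, and the projection of a real isotropic vector $\zeta$ to this space has square $|(\zeta,Z)|^2/|Y|^2$. Let $\alpha\perp Z$ be a root. Since $\alpha^2\leq2$, the Cauchy--Schwarz inequality for $\alpha$ and the two basis vectors of $P$ gives
\begin{equation}\label{eq:bound}
y^2|Y|^2\leq2,\qquad v^2|Y|^2\leq2|\tau|^2.
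\end{equation}
So for $(\tau,z)$ in a compact set and $s$ small, only roots with $y=v=0$ contribute to the divisor of $\Psi/s^\varrho$. This divisor is therefore independent of $s$, and $\Psi/(\psi s^\varrho)$ is holomorphic and nonzero near $s=0$.
\end{proof}

For $M\in\SL_2(\Z)$ let $\Psi|M$ be the translate of $\Psi$ under
\[
(\tau,z,\omega)\mapsto\Bigl(M\tau,\ \frac z{c\tau+d},\ \omega-\frac{cz^2/2}{c\tau+d}\Bigr).
\]
Its roots are the vectors $\alpha|M$, where $\alpha$ is a root of $\Psi$. In its expansion $\phi$ is replaced by $\phi|M$, for the usual action on Jacobi forms of weight $0$ and index $K$. The transvections $T_{\zeta,\nu}$ with $\zeta\in P\cap L$ and $\nu\in K$ give the elliptic transformation law. So there is a theta decomposition
\[
\phi|M=\sum_{\kappa\in K'}f^M_\kappa(\tau)\,q^{\kappa^2/2}e((\kappa,z)),
\]
where $f_\kappa^M$ depends only on $\kappa\bmod K$. For $M\in\Gamma_1(m)$ we have $\phi|M=\phi$, and we write $f_\gamma$ for $f^M_\gamma$. The transformation law of theta series gives, for all $M$,
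\begin{equation}\label{eq:theta}
\sum_{\gamma\in E}(f_\gamma|_{-k}M)\,\e_\gamma=\rho_E(M)\sum_{\gamma\in E}f_\gamma^M\e_\gamma.
\end{equation}
In particular $f_0$ is modular of weight $-k$ for $\Gamma_1(N)$. To find its poles we divide out the zeros of $\Psi|M$ near a cusp.

\begin{proposition}\label{prop:product}
On the set $|Y|^2>2$ we have
\[
\Psi|M=\exp\Bigl(l(\tau,z,\omega)+\sum_\lambda B(\lambda)e((\lambda,Z))\Bigr)\prod_\alpha\bigl(1-e((\alpha,Z))\bigr)^{\mult(\alpha)}.
\]
Here $l$ is affine, and $\lambda=(0,u,\kappa,v,0)\neq0$ satisfies $Nu,v\in\Z_{\geq0}$, $\kappa\in K'$ and $\kappa^2/2\leq uv$. The product is over the roots $\alpha=(x,u,\kappa,v,0)$ of $\Psi|M$ modulo $x\mapsto x+1$ and modulo sign, with a choice of signs for which $v\geq0$.
\end{proposition}
\begin{proof}
The translations of $(\tau,z,\omega)$ by $N\Z\times K\times\Z$ multiply $\Psi|M$ by constants. They shift the coordinate $x$ of a root with $y=0$ by $Nu\Z+(\kappa,K)+v\Z$. This group is $\Z$, for if it lay in $p\Z$ then $\alpha^2/2\in p\Z_p$ by \eqref{eq:p}. So $\mult(\alpha)$ depends only on $x\bmod 1$.

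Fix $Y_0$ with $\operatorname{Im}\tau=1$, $\operatorname{Im}z=z_0$ and $|Y_0|^2>2$, orthogonal to none of these roots, and choose the signs so that $(\alpha,Y_0)>0$. Then $v\geq0$, because for $v\neq0$
\[
2v(\alpha,Y_0)=(\kappa+vz_0)^2-\alpha^2+v^2|Y_0|^2>0.
\]
The vectors $(u,\kappa,v)$ lie in a Lorentzian lattice and have bounded norm. So their Euclidean length is $O(1+|(\alpha,Y)|)$, locally uniformly in $Y$. The multiplicities are bounded by Lemma \ref{lem:orbits}. Hence the product $\Pi$ converges, and only finitely many signs change if $Y_0$ is replaced by another general point of the cone.

By \eqref{eq:bound} the quotient $(\Psi|M)/\Pi$ has no zeros or poles on the convex set $|Y|^2>2$. Its logarithm is thus an affine function plus a Fourier series $\sum_{\lambda\neq0}B(\lambda)e((\lambda,Z))$. A subgroup $G$ of finite index in $O(K\oplus\II_{1,1})$ multiplies $\Psi|M$ by constants. It multiplies $\Pi$ by exponentials of affine functions, since each element changes finitely many signs. So $B$ is $G$-invariant, and Koecher's argument applies. Namely, if $(\lambda,Y)<0$ for some $Y$ in the cone, then $(\lambda,\zeta)<0$ for a rational isotropic $\zeta$ on its boundary. The powers $g$ of a transvection $T_{\zeta,\nu}\in G$ with $\nu^2>0$ give $(g\lambda,Y_0)\to-\infty$, so convergence forces $B(\lambda)=0$.
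\end{proof}

Taking the coefficient of $s$ in the logarithm we obtain
\begin{equation}\label{eq:polar}
f^M_\kappa=\sum_\alpha\mult(\alpha)\,e(x)\,q^{-\alpha^2/2}+O(1),
\end{equation}
summed over the roots $\alpha=(x,u,\kappa,1,0)$ of $\Psi|M$ modulo $x\mapsto x+1$. They correspond to the roots of $\Psi$ with $(y,v)=(-c,a)$.

\begin{proposition}\label{prop:poles}
Let $M$ be reduced of width $t\mid m$. For $\kappa\in E_t$ there is, up to equivalence, exactly one root of $L$ with $(y,v)=(-c,a)$ and $K'$-component in $\kappa$. It is generic of order $t$. Let $\mu_M(\kappa)\geq0$ be its multiplicity in $\Psi$. Then
\[
f_\gamma|M=\frac{\xi(M)}{\sqrt{|E_t|}}\sum_{\kappa\in E_t}\mu_M(\kappa)\,e(-b(\kappa,\gamma))\;q^{-1/t}+O(1)\qquad(\gamma\in E_t),
\]
and $f_\gamma|M=O(1)$ for isotropic $\gamma\notin E_t$. Every generic root is equivalent to one of this kind. In particular $f_0\neq0$ if $\Psi$ has a generic root.
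\end{proposition}
\begin{proof}
Fix $\kappa\in K'$ with $\kappa^2/2\in\frac1t\Z$ and consider a root $\alpha=(x,u,\kappa,a,-c)$. As $N/t$ divides $c$, its norm lies in $\frac1t\Z$. As $c/m$ has denominator $t$, it is generic of order $t$. So $\kappa\in E_t$ and $x\in\frac1t\Z$. Conversely, for $\kappa\in E_t$ the equation $au+cx=\kappa^2/2-1/t$ has a solution $(u,x)\in\Z\times\frac1t\Z$, because $\gcd(at,c)=1$. It is unique modulo $(-c,a)$, so Lemma \ref{lem:orbits} gives the first claim.

The first coordinate $bu+dx$ of $\alpha|M$ is an integer, and adding $(-c,a)$ to $(u,x)$ raises it by $1$. So by \eqref{eq:polar} the principal part of $f_\kappa^M$ is $\mu_M(\kappa)q^{-1/t}$ if $\kappa\in E_t$ and is $0$ otherwise. Now apply \eqref{eq:theta} and \eqref{eq:weil}. The claim on generic roots follows from Lemma \ref{lem:orbits} and the remark on double cosets in Section 3. For $\gamma=0$ the sum has no cancellation.
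\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $m=N$ and let $\Psi$ be a nonconstant reflective form. Passing to a product of finitely many translates, we may assume that it is a form for $\Gamma(L)$. It has a root, since $1/\Psi$ has negative weight. By Lemma \ref{lem:generic} with $H=0$ we may replace $\Psi$ by some $\Psi\circ\sigma_\alpha$ that has a generic root. Then $f_0\neq0$ by Proposition \ref{prop:poles}. At a cusp of width $t$ the order of $f_0$ is at least $-1/t$, and at least $0$ unless $t\in S$. The valence formula gives
\begin{equation}\label{eq:main}
k\,I(N)\leq12\,|S|.
\end{equation}
Since $S$ consists of divisors of $N$, this implies the inequality of the theorem. So $n$ and $N$ are bounded, and with them the rank and the determinant of $L$.
\end{proof}

\section{Eta quotients}
The divisors of $N$ form a group under $\delta*t=\delta t/\gcd(\delta,t)^2$. For $h=\prod_{\delta\mid N}\eta(\delta\tau)^{r_\delta}$ put $h_t=\prod_{\delta\mid N}\eta((\delta*t)\tau)^{r_\delta}$. Up to a power of $q$, the expansion of $h_t$ is $1-r_tq+\cdots$.

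\begin{proposition}\label{prop:eta}
Suppose that the $r_\delta$ are integers with even sum, and let $M$ be reduced of width $t$. Then
\[
h|M=\varepsilon\prod_{\delta\mid N}\gcd(\delta,t)^{-r_\delta/2}\;h_t(\tau/t)
\]
with a root of unity $\varepsilon$. Suppose further that $t=p$ is an odd prime, $M\equiv\begin{psmallmatrix}0&-1\\1&0\end{psmallmatrix}\bmod p$, $M\equiv1\bmod8N/p$ and $c,d>0$. Then, up to a cube root of unity,
\[
\varepsilon=\prod_{p\mid\delta}\Bigl(\legendre{\delta/p}{p}e\bigl((p-1)/8\bigr)\Bigr)^{r_\delta}.
\]
\end{proposition}
\begin{proof}
Let $j=\gcd(\delta,t)$. Then $\delta\cdot M\tau=M'\bigl((\delta*t)\tau/t\bigr)$ with $M'=\begin{psmallmatrix}aj&b\delta/j\\cj/\delta&d/j\end{psmallmatrix}\in\SL_2(\Z)$. This gives the first formula. In the second situation the off-diagonal entries of $M'$ are divisible by $8$. By \cite{Rad}, p.~163, the multiplier of $\eta$ at $M'$ is then, up to a cube root of unity,
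\[
\legendre{cj/\delta}{d/j}e\Bigl(\frac{d/j-1}8\Bigr)=\legendre cd\legendre{\delta/j}{j}e\Bigl(\frac{j-1}8\Bigr).
\]
The factor $\legendre cd$ occurs to an even power.
\end{proof}

Let $S$ be a nonempty set of divisors of $N$. We want $h$ to have order $1/t$ at the cusps of width $t\in S$ and order $0$ at the others. This means $\sum_\delta(\delta*t)r_\delta=24\cdot1_S(t)$ for all $t$. In terms of the characters $\chi$ of the group of divisors it reads
\begin{equation}\label{eq:characters}
I_\chi\sum_{\delta\mid N}\chi(\delta)r_\delta=24\sum_{t\in S}\chi(t),\qquad I_\chi=\prod_{p\mid N}(1+\chi(p)p).
\end{equation}
So there is a unique solution in rational numbers $r_\delta$. Replacing $S$ by $S*t$ replaces $h$ by $h_t$.

\begin{proposition}\label{prop:list}
Suppose that the solution of \eqref{eq:characters} consists of integers with even sum. If $S$ contains all divisors of $N$, then $r_\delta=24/I(N)$ and $N\in\{1,2,3,5,6,7,11,14,15,23\}$. Otherwise some translate $S*t$ occurs in the following list.
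\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{cll@{\qquad}cll}
N&S&h&N&S&h\\ \hline
2&\{1\}&\eta_{1^{-8}2^{16}}&6&\{1,6\}&\eta_{1^72^{-5}3^{-5}6^7}\\
3&\{1\}&\eta_{1^{-3}3^9}&6&\{2,3,6\}&\eta_{1^12^43^56^{-4}}\\
5&\{1\}&\eta_{1^{-1}5^5}&10&\{2,5,10\}&\eta_{1^12^25^310^{-2}}\\
6&\{1\}&\eta_{1^12^{-2}3^{-3}6^6}&14&\{1,7\}&\eta_{1^{-1}2^27^{-1}14^2}\\
6&\{1,2\}&\eta_{1^{-1}2^{-1}3^36^3}&15&\{1,15\}&\eta_{1^23^{-1}5^{-1}15^2}\\
6&\{1,3\}&\eta_{1^{-2}2^43^{-2}6^4}&30&\{2,3,5,6,10,30\}&\eta_{1^12^{-1}6^110^115^130^{-1}}
\end{array}
\]
\end{proposition}
\begin{proof}
The first case is clear. In general each $\sum\chi(\delta)r_\delta$ is even, so $I_\chi$ divides $12\sum_{t\in S}\chi(t)$. For the trivial character this says that $I(N)$ divides $12|S|$. For a proper subset $S$ this leaves
\[
(N,|S|)=(2,1),\,(3,1),\,(5,1),\,(11,1),\,(6,1),\,(6,2),\,(14,2),\,(15,2),\,(6,3),\,(10,3),\,(22,3),\,(30,6).
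\]
The M\"obius function has $I_\chi=\pm10$ for $N=11$ and $N=22$, which excludes these levels.

Let $N=14$ or $15$ and $S=\{1,t\}$, and let $\chi$ be the nontrivial character with $\chi(t)=1$. Then $r_1=1/2+12/I_\chi$. The values of $I_\chi$ for $t=2,7,14$ are $-18,-8,6$, and for $t=3,5,15$ they are $-16,-12,8$. So $t=7$ or $t=15$.

Let $N=30$ and let $\{1,t\}$ be the complement of $S$. Then $I_\chi\mid24$ for every nontrivial $\chi$ with $\chi(t)=1$. The characters with signs $(+,-,+)$, $(+,+,-)$, $(-,+,-)$ at $2,3,5$ have $I_\chi=-36,-48,16$. So all three equal $-1$ at $t$, and $t=15$.

In the other cases the list contains all subsets of the given size up to translation.
\end{proof}

\section{Strongly reflective automorphic forms of singular weight}
Let $L$ and $\Psi$ be as in Theorem \ref{thm2}, so that $\Psi$ has weight $k$.

\begin{proposition}[\cite{WW2}]\label{prop:odd}
If $\alpha$ is a root of $\Psi$, then $\Psi\circ\sigma_\alpha=-\Psi$.
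\end{proposition}
\begin{proof}
Forms of singular weight are killed by $\Delta=\Delta_z-2\partial_\tau\partial_\omega$, and hence so is $\Phi=\Psi+\Psi\circ\sigma_\alpha$. This function is $\sigma_\alpha$-invariant and vanishes on $\alpha^\perp$. If it is nonzero, then $\Phi=(\alpha,Z)^rg$ with $r\geq2$ and $g$ not identically zero on $\alpha^\perp$. But then $\Delta\Phi\equiv r(r-1)\alpha^2(\alpha,Z)^{r-2}g$ modulo $(\alpha,Z)^{r-1}$, which is nonzero.
\end{proof}

We now choose a splitting of $L$ adapted to $\Psi$.

\begin{proposition}\label{prop:boundary}
There is a splitting $L=K\oplus\II_{1,1}\oplus\II_{1,1}(m)$ for which $\Psi=h(\tau)(1-\phi s+O(s^2))$. The function $h$ is a modular form of weight $k$ for $\Gamma_1(m)$ with a character, and
\begin{enumerate}
\item $h$ has period $1$ and no zeros in $\H$,
\item every $hf_\gamma$ is constant, and $f_\gamma=0$ unless $\gamma$ is isotropic,
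\item $h$ vanishes at the cusp of every root of $\Psi$,
\item if $1\notin S$, then $h$ does not vanish at the cusps $a/c$ with $m\mid c$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $L=L_0\oplus\II_{1,1}$. The Fourier expansion of $\Psi$ at a primitive isotropic vector $\zeta$ of $\II_{1,1}$ has a nonconstant term, and its index is isotropic. Let $w\in L_0'$ be primitive on the ray of this index. The terms on this ray give the restriction of $\Psi$ to the boundary curve attached to the plane $P=\langle\zeta,w\rangle$, so this restriction is nonzero. Split $L_0$ by Lemma \ref{lem:split}. In the resulting coordinates the restriction is $h(\tau)=\lim_{\omega\to i\infty}\Psi$.

(1) The function $\Psi$ has period $1$ in $\omega$, and by the swap also in $\tau$. A root $(x,u,\kappa,0,0)$ has $\kappa\neq0$, while $h$ does not depend on $z$. So by Proposition \ref{prop:holomorphic}, $\Psi$ has no such roots and $h$ has no zeros.

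(2) The coefficient of $e((\kappa,z))s$ in $\Psi$ is $-hf_\kappa q^{\kappa^2/2}$, and only isotropic indices occur. So $hf_\kappa$ is constant. The second claim follows from (1) and $f_\gamma(\tau+1)=e(-\gamma^2/2)f_\gamma(\tau)$.

(3) If $\alpha$ has cusp $M\infty$, then the reflection in $\alpha|M$ acts affinely on $(\tau,z,\omega)$ and changes the sign of $\Psi|M$. So the constant term of $\Psi|M$, which is that of $h|M$, vanishes.

(4) Translating by $\Gamma_0(m)\subset O(L)^+$, we need only consider the cusp $\infty$. Take $M=1$ in Proposition \ref{prop:product}. We saw that no factor has $v=0$, and by the swap none has $u=0$. A factor with $u<0<v$ would have $\alpha^2/2\geq1$, hence order $1$. So all factors have $u,v>0$, and $\Psi$ is divisible by the leading term $q^A$ of $h$. By the swap it is divisible by $s^A$, so $A=0$.
\end{proof}

\begin{proposition}\label{prop:level}
We have $f_0\neq0$ and $m=N$.
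\end{proposition}
\begin{proof}
Suppose first that $\phi=0$. Then $\Psi$ has no generic root by Proposition \ref{prop:poles}, and in particular $1\notin S$. Let $\alpha$ be a root of $\Psi$ with $\gcd(y,v)=1$ and let $t$ be the denominator of $y/m$. Then $t$ is a proper divisor of the order of $\alpha$, and $t>1$ by (3) and (4) above. So $S$ consists of composite numbers. By \eqref{eq:main}, $N$ has at most three prime factors, and three would give $72\leq12\cdot4$. Hence $|S|=1$, and \eqref{eq:main} forces $N=6$, $k=1$ and $S=\{6\}$.

Choose $M$ with $\alpha|M=(x,u,\kappa,1,0)$. Its term in \eqref{eq:polar} must cancel, so $\Psi|M$ has a second root $(x',u,\kappa,1,0)$ with $x'\not\equiv x\bmod1$. The difference lies in $L'|M$, so $x'-x\in\frac tm\Z$. Thus $m=6$ and we may assume $x'-x=\pm t/6$. The product of the two reflections is a translation that fixes $\Psi|M$ and moves $\tau$ by $\pm t$. So $h$ has order at least $1/t$ at the cusps of width $t$, which form one class. This already exhausts the valence formula. But $h$ also vanishes at the cusps of width $6$ by Lemma \ref{lem:cusps}. This contradiction shows that $\phi\neq0$.

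Since $h$ has positive weight and no zeros in $\H$, it vanishes at $M\infty$ for some reduced $M$ of width $t\mid m$. If $f_\gamma\neq0$, then $\gamma$ is isotropic and $f_\gamma|M$ has a pole. By Proposition \ref{prop:poles} this forces $\gamma\in E_t$ and $\mu_M\neq0$. Hence $f_0\neq0$.

Finally suppose that a prime $p$ divides $N/m$, so that $E_p\neq0$. Take a reduced matrix $M'\in\Gamma_1(m)$ of width $p$. We have just seen that $f_\gamma=0$ for $0\neq\gamma\in E_p$. For such $\gamma$, however, \eqref{eq:theta} and \eqref{eq:weil} give $f_\gamma|M'=\xi(M')|E_p|^{-1/2}f_0\neq0$.
\end{proof}

\begin{proposition}\label{prop:h}
The pair $(N,S)$ is one of those in Proposition \ref{prop:list}, and $h$ is a multiple of the corresponding eta quotient.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:cusps}, $h$ vanishes at all cusps of width $t\in S$. It is a multiple of $1/f_0$. So by Proposition \ref{prop:poles} its order is exactly $1/t$ at these cusps and $0$ at the others. The valence formula gives $kI(N)=12|S|$, so the solution of \eqref{eq:characters} satisfies $\sum r_\delta=2k$. A power of $h/\prod\eta(\delta\tau)^{r_\delta}$ is thus a modular function without zeros or poles, and we may scale $\Psi$ so that $h=\prod\eta(\delta\tau)^{r_\delta}$.

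Now $h$ is a modular form for $\Gamma_1(N)$ with trivial character and rational coefficients, so these have bounded denominators (\cite{Shi}, Theorem 3.52). A power of $h$ has integral coefficients. By Gauss' lemma so does $h$, and then the $r_\delta$ are integers by induction on $\delta$.
\end{proof}

\begin{proposition}\label{prop:roots}
There is an even overlattice $\tilde L\supset L$ of level $N$, splitting $\II_{1,1}\oplus\II_{1,1}(N)$, such that the roots of $\Psi$ are exactly the roots of $\tilde L$ with order in $S$.
\end{proposition}
\begin{proof}
Let $g=\gcd(S)$ and write $f_\gamma=C(\gamma)f_0$. By Proposition \ref{prop:poles}, $C$ is supported on isotropic elements of $E_g$. Put $\hat C(\kappa)=\sum_\gamma C(\gamma)e((\kappa,\gamma))$ for $\kappa\in E$. Let $M$ be reduced of width $t\in S$. Comparing the poles of $f_\gamma|M$ and $f_0|M$ and inverting the Fourier transform, we see that $\mu_M(\kappa)$ is a positive constant times $\hat C(b\kappa)$. As $-bc\equiv1\bmod t$, we obtain:
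\begin{equation}\label{eq:criterion}
\text{a generic root of order $t\in S$ is a root of $\Psi$ if and only if }\hat C(y^{-1}\kappa)\neq0,
\end{equation}
where $y$ is inverted modulo $t$.

We claim that the support of $\hat C$ is a coset $\kappa_0+H_0^\perp$, with $H_0\subset E_g$ isotropic. This is clear if $E_g$ has no nonzero isotropic element. That covers $g=1$. It also covers $N=6$, $S=\{6\}$: there $K$ has rank $2$ and level dividing $6$, so it is $A_2$ or $A_2(2)$. In all other cases of Proposition \ref{prop:list}, $g$ is a prime $p\in S$. Let $A\subset E_p$ be the set of $E$-components of the roots of $\Psi$ of order $p$ with $y\equiv N/p\bmod N$. We apply Lemma \ref{lem:coset} with $Q(\kappa)=p\kappa^2/2$. Since the zeros are simple, $1_A$ is proportional to $\hat C(y^{-1}\,\cdot)$, which gives condition (3). If $\alpha,\alpha'$ are two such roots, with components $\kappa,\kappa'$, then by Proposition \ref{prop:odd}
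\[
-\sigma_\alpha(\alpha')\equiv\bigl(2-Q(\kappa-\kappa')\bigr)\alpha-\alpha'\bmod L
\]
is a root of $\Psi$. This gives condition (2). If $Q(\kappa-\kappa')=1$, this root has $N\mid y$, so it is equivalent to one whose cusp has width $1$. But $h$ does not vanish there. So condition (1) holds too, and the claim follows.

Let $H\subset D_g$ consist of the classes of $(-(\kappa_0,\gamma),0,\gamma,0,0)$ with $\gamma\in H_0$. This subgroup is isotropic, orthogonal to $w$, and meets $\langle w\rangle$ trivially. By \eqref{eq:criterion} a generic root with order in $S$ is a root of $\Psi$ if and only if it is orthogonal to $H$. By Lemma \ref{lem:generic} and Proposition \ref{prop:odd} the same holds for all roots with order in $S$.

Define $\tilde L$ by $\tilde L/L=H$. Since $g$ divides every $t\in S$, the roots of $\tilde L$ of order $t\in S$ are the roots of $L$ of order $t$ orthogonal to $H$. The lattice $\tilde L$ still splits $\II_{1,1}$, and $w$ is primitive in $\tilde L'$ and has order $N$ modulo $\tilde L$. Lemma \ref{lem:split} completes the proof.
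\end{proof}

The theta lift enters only now, through the following part of Theorem 13.3 in \cite{Bor98}. Let $F$ be a weakly holomorphic modular form of weight $-k$ for $\rho_D$ whose coefficients $[F_\gamma](j)$ with $j\leq0$ are integers. Then its theta lift is a meromorphic automorphic form for $\Gamma(L)$. Its divisor is supported on the $\lambda^\perp$ with $\lambda\in L'$ primitive of positive norm, and its order along $\lambda^\perp$ is $\sum_{j\geq1}[F_{j\lambda}](-j^2\lambda^2/2)$.

\begin{proof}[Proof of Theorem \ref{thm2}]
The divisor of $\Psi$ is invariant under $O(\tilde L)^+$, so $\Psi$ is automorphic for this group. We replace $L$ by $\tilde L$ and apply Propositions \ref{prop:boundary} to \ref{prop:h} again. Now $\mu_M=1$ for every reduced $M$ with width in $S$, so $f_\gamma=0$ for $\gamma\neq0$. Put $f=f_0$. Since $\phi$ is invariant under $\Gamma_0(N)$, equation \eqref{eq:theta} shows that $f$ has character $\legendre{\cdot}{|D|}$. As $|D_t|=t^2|E_t|$, it also shows that the function $g_t$ of \eqref{eq:lift} is $f_0^{M_t}$. By Proposition \ref{prop:eta} we have $g_t=\ell_t/h_t(\tau/t)$ with a constant $\ell_t\neq0$. We claim that
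\begin{equation}\label{eq:constants}
\ell_t=1\quad\text{for }t\in S,\qquad\ell_t=r_t\quad\text{for }t\notin S.
\end{equation}
The first equation is Proposition \ref{prop:poles}. For $t\notin S$ the expansion of $\Psi|M_t$ is a nonzero multiple of $1-r_tq^{1/t}-\ell_ts+\cdots$. The reflection $(u,v)\mapsto(v/t,tu)$ preserves the lattice
\[
L'|M_t=\tfrac tN\Z\times\tfrac1t\Z\times K'\times\Z\times\Z.
\]
So it multiplies $\Psi|M_t$ by a constant, which is $1$ because the constant term is nonzero. It exchanges $q^{1/t}$ and $s$, and this proves \eqref{eq:constants}.

Thus $g_t=1_S(t)q^{-1/t}+r_t+O(q^{1/t})$ for all $t$. By \eqref{eq:lift} the form $F_{\Gamma_0(N),f,0}$ has integral constant terms, and its principal part is the sum of $q^{-1/t}\e_\gamma$ over $t\in S$ and $\gamma\in D_t$ of norm $1/t$. Its theta lift therefore has the same divisor as $\Psi$, so it is a constant multiple of $\Psi$.

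It remains to identify $f=\ell_1/h$ and $L$. For a prime $p\mid N$ put $R_p=\sum_{p\mid\delta}r_\delta$. Proposition \ref{prop:eta} and the definition of $g_p$ give
\[
\xi(M_p)\sqrt{|E_p|}\;\ell_p=\varepsilon^{-1}p^{R_p/2}\,\ell_1.
\]
Hence the rational number $\ell_p/\ell_1$ has the form $s_pp^{\nu_p}$ with $s_p=\pm1$ and $\nu_p\in\Z$. This excludes $N=6$ with $S=\{1,6\}$ or $\{2,3\}$, where $\ell_2/\ell_1=(-5)^{\pm1}$. The other sets of Proposition \ref{prop:list}, with their translates, give the $40$ functions $f$ of Table \ref{tab1}. For odd $p$ take $M_p$ as in the second part of Proposition \ref{prop:eta}, so that $\xi(M_p)=e(\sign(E_p)/8)$. Comparing absolute values and phases, and adding the hyperbolic plane that comes from $\II_{1,1}(N)$, we find $D_p=p^{\epsilon_pn_p}$ with
\[
n_p=2+R_p-2\nu_p,\qquad\epsilon_p=s_p\legendre{-1}{p}^{\nu_p+1}\prod_{p\mid\delta}\legendre{\delta/p}{p}^{r_\delta}\quad(p\text{ odd}).
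\]
The formula for $n_p$ holds for $p=2$ as well, and the signature $n-2=\sum r_\delta$ determines $\epsilon_2$. Substituting gives the lattices of Table \ref{tab1}. For example, $N=6$ and $S=\{1\}$ give $(\ell_1,\ell_2,\ell_3)=(1,-2,-3)$, $R_2=4$ and $R_3=3$, hence $L=\II_{4,2}(2_{\II}^{-4}3^{-3})$.
\end{proof}

\end{document}
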